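\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\T{{\mathbf{T}}}
\newcommand\Z{{\mathbf{Z}}}
\renewcommand\P{{\mathbb{P}}}
\newcommand\E{{\mathbb{E}}}
\newcommand\Bv{{\mathbf v}}
\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CE{{\mathcal E}}
\newcommand\CZ{{\mathcal Z}}
\newcommand\eps{\varepsilon}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\Med{\operatorname{Med}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diag{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}

\begin{document}

\title[Nodal intersections on flat tori]{A short proof of concentration for nodal intersections of random eigenfunctions on flat tori}
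\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~H.~Nguyen's theorem that the number of zeros of a random toral eigenfunction on an analytic curve with positive curvature concentrates around its mean. The proof needs no information on the mean or the variance. It also removes the restriction to almost all eigenvalues and the logarithmic loss in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T^2=\R^2/\Z^2$, let $m\ge1$ be a sum of two squares, and put $\la=2\pi\sqrt m$. The real solutions of $-\Delta F=\la^2F$ on $\T^2$ form a space $V_\la$ of dimension $N=\#\CE_\la$, where
$$\CE_\la=\{\mu\in\Z^2:\mu_1^2+\mu_2^2=m\}.$$
Note that $4\le N\le4\sqrt m+2\le\la$. We study the zeros of these functions along a fixed curve $\CC$, the image of a map $\gamma:[0,1]\to\T^2$.

\begin{condition}[The curve]\label{cond}
The map $\gamma$ is real analytic, $\|\gamma'(t)\|_2=1$ and $\gamma''(t)\ne0$ for all $t$, and $\CC$ has length one.
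\end{condition}

For $F\in V_\la\setminus\{0\}$ write
$$\CZ(F)=\#\{x\in\CC:F(x)=0\},$$
and set $\CZ(0)=0$. Two analytic arcs with infinitely many common points overlap, and the length condition forbids $\gamma$ to retrace an arc. So $\gamma$ is injective off a finite set, and counting zeros of $F\circ\gamma$ instead changes $\CZ(F)$ by $O(1)$.

\subsection{Deterministic results}
We will use two upper bounds of Bourgain and Rudnick.

\begin{theorem}\cite[Main Theorem, Theorem 1.1]{BR}\label{thm:BR}
Under Condition \ref{cond}, if $\la$ is large enough then every $F\in V_\la$ satisfies
\begin{equation}\label{eqn:restriction}
\int_0^1F(\gamma(t))^2\,dt\ll\|F\|_2^2
\end{equation}
and
\begin{equation}\label{eqn:zeros}
\CZ(F)\ll\la .
\end{equation}
\end{theorem}

The first bound has a short proof, given in the introduction of \cite{BR}, by stationary phase and Jarn\'ik's theorem on lattice points in short arcs. The second will serve only to pass from the median to the mean.

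\subsection{Arithmetic random wave model}
Let $\CE_\la^+$ contain one point from each pair $\pm\mu$ in $\CE_\la$. The random eigenfunction is
\begin{equation}\label{eqn:F}
F(x)=\frac1{\sqrt N}\sum_{\mu\in\CE_\la}\eps_\mu e^{2\pi i\langle\mu,x\rangle},\qquad
\eps_\mu=\eps_{1,\mu}+i\eps_{2,\mu},\quad \eps_{-\mu}=\bar\eps_\mu,
\end{equation}
where the $N$ real coefficients $\eps_{1,\mu},\eps_{2,\mu}$, $\mu\in\CE_\la^+$, are independent copies of a variable $\xi$ with mean zero and variance one. We say that $\xi$ satisfies the logarithmic Sobolev inequality with parameter $C_0$ if
\begin{equation}\label{eqn:LS}
\E\big[u(\xi)^2\log u(\xi)^2\big]-\E u(\xi)^2\,\log\E u(\xi)^2\le C_0\,\E u'(\xi)^2
\end{equation}
for all smooth compactly supported $u$.

For gaussian $\xi$, Rudnick and Wigman \cite{RW} proved that $\CZ(F)$ has mean $\sqrt{2m}$ and variance $O(m/N)$. Chang, H.~Nguyen, O.~Nguyen and Vu \cite{CNNV} showed that the moments are universal, for almost all $m$ when $\xi$ is discrete. Starting from these results, H.~Nguyen obtained the following.

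\begin{theorem}\cite{Ng}\label{thm:Ng}
Assume Condition \ref{cond}. Suppose that $1/C_0<|\xi|<C_0$ almost surely, or that $\xi$ has a density bounded by $C_0$ and satisfies \eqref{eqn:LS}. There are $c,c'>0$ such that, for almost all $m$ in the first case and all $m$ in the second,
$$\P\big(|\CZ(F)-\E\CZ(F)|\ge\eps\la\big)\le e^{-c\eps^9N}\qquad\text{whenever }N^{-c'}\le\eps\le c'/\log N.$$
\end{theorem}

For fixed $\eps$ this gives the bound $e^{-cN/(\log N)^9}$, and it is conjectured in \cite{Ng} that the logarithm is unnecessary.

\subsection{Our main result}
The purpose of this note is a simpler proof of Theorem \ref{thm:Ng}. It yields a stronger statement, which includes that conjecture.

\begin{theorem}[Concentration for all eigenvalues]\label{thm:main}
Assume Condition \ref{cond}. Suppose that $|\xi|\le C_0$ almost surely, or that $\xi$ satisfies \eqref{eqn:LS}. There are $c,N_0>0$, depending only on $\gamma$ and $C_0$, such that for every $m$ with $N\ge N_0$,
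$$\P\big(|\CZ(F)-\E\CZ(F)|\ge\eps\la\big)\le e^{-c\eps^9N}\qquad\text{whenever }N^{-1/10}\le\eps\le1.$$
\end{theorem}

To recover Theorem \ref{thm:Ng}, choose $c'\le1/10$ with $N_0^{-c'}>c'$. Its range of $\eps$ is then empty for $N<N_0$, and lies in $[N^{-1/10},1]$ for $N\ge N_0$. Under its hypotheses $F\neq0$ almost surely, so our convention for $\CZ(0)$ plays no role.

The strategy of combining stability under perturbation with concentration around the median is due to Nazarov and Sodin \cite{NS}. It was applied to nodal components on tori by Rozenshein \cite{Ro}, and to real zeros by Nguyen and Zeitouni \cite{NgZ}; see also \cite{ANW}. From \cite{NS,NgZ,Ng} we borrow the notion of a stable interval, the small ball estimate for a function and its derivative, and the sizes of the parameters. Jensen's bound is used on the unstable intervals in \cite{Ng} as well.

The simplification has two sources. First, a single maximal function (Lemma \ref{lemma:max}) does the work of the large sieve inequality and of the procedure for expanding and merging intervals in \cite{NgZ,Ng,ANW}. We estimate it by summing Bernstein's inequality over all derivatives, a device from Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{Ko}. Second, our perturbation bound (Proposition \ref{prop:perturb}) is two-sided, while only one of the two functions compared has to be non-exceptional. So it is enough that exceptional functions have probability at most $1/4$, and we never need to show that they are exponentially rare. No result of \cite{RW,CNNV,Ng} is used.

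\medskip
\noindent{\bf Notations.} Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$. All constants depend only on $\gamma$ and $C_0$. We always assume that $N$, and hence $\la$, is sufficiently large. The symbol $\|\cdot\|_2$ is the Euclidean norm for vectors and the $L^2(\T^2)$ norm for eigenfunctions.

\section{Supporting lemmas and proof method}

We need three standard tools. The first is Jensen's bound: if $h$ is holomorphic on the closed disc $|z-a|\le2r$ and $h(a)\ne0$, then
\begin{equation}\label{eqn:Jensen}
\#\{z:|z-a|\le r,\ h(z)=0\}\le\log_2\frac{\max_{|z-a|=2r}|h(z)|}{|h(a)|}.
\end{equation}
The second is the Berry--Esseen theorem in the plane.

\begin{theorem}\cite[Theorem 1.1]{Ra}\label{thm:BE}
Let $X_i$ be independent centered random vectors in $\R^2$ whose sum has identity covariance, and let $Y$ be a standard gaussian vector. For every convex Borel set $U$,
$$\Big|\P\Big(\sum_iX_i\in U\Big)-\P(Y\in U)\Big|\ll\sum_i\E\|X_i\|_2^3 .$$
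\end{theorem}

The third is concentration of measure for the coefficient vector $\Bv\in\R^N$ of \eqref{eqn:F}. McDiarmid's inequality \cite{Mc} says that if changing one coordinate changes $\phi$ by at most $K$, then
\begin{equation}\label{eqn:Mc}
\P\big(\phi(\Bv)-\E\phi(\Bv)\ge u\big)\le e^{-2u^2/(K^2N)}\qquad(u>0).
\end{equation}
Under \eqref{eqn:LS}, tensorization and Herbst's argument \cite[Chapter 5]{Le} give, for every $1$-Lipschitz $\phi$,
\begin{equation}\label{eqn:Herbst}
\P\big(\phi(\Bv)-\E\phi(\Bv)\ge u\big)\le e^{-u^2/C_0}\qquad(u>0).
\end{equation}
In particular $\E|\xi|^3\ll1$ under either hypothesis on $\xi$. The following consequence is well known (compare \cite[Section 2]{NgZ}).

\begin{lemma}\label{lemma:conc}
Let $0<\tau\le1$, and let $\CA,\CB\subset V_\la$ be Borel sets at $L^2$-distance at least $\tau$. Then
$$\P(F\in\CA)\,\P(F\in\CB)\le e^{-c\tau^4N}.$$
\end{lemma}

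\begin{proof}
Since $\|F\|_2^2=2\|\Bv\|_2^2/N$, we may view $\CA,\CB$ as subsets of $\R^N$ at distance at least $d=\tau\sqrt{N/2}$. In the bounded case, restrict everything to $[-C_0,C_0]^N$ and put $\phi=\dist(\cdot,\CA)^2$, $s=d^2$; then \eqref{eqn:Mc} applies to $\pm\phi$ with $K=4C_0^2$. In the other case put $\phi=\dist(\cdot,\CA)$, $s=d$; then \eqref{eqn:Herbst} applies to $\pm\phi$. Now $\phi=0$ on $\CA$ and $\phi\ge s$ on $\CB$. So on one of these sets $\phi$ deviates from its mean by at least $s/2$ in a fixed direction, and that set has probability at most $e^{-c\tau^4N}$.
\end{proof}

The proof of Theorem \ref{thm:main} divides $\CC$ into about $\la$ equal arcs and has three steps.
\begin{enumerate}
\item With probability at least $3/4$, all but $O(\delta\la)$ arcs are stable for $F$ (Section \ref{section:exceptional}).
\item For such $F$, a perturbation of norm at most $\delta^2$ changes $\CZ(F)$ by $O(\la\delta\log(1/\delta))$. On most arcs the count does not change, and each run of the remaining arcs is handled by one application of Jensen's bound (Section \ref{section:roots}).
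\item Lemma \ref{lemma:conc} then gives concentration around the median (Section \ref{section:completion}).
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}: preparation}

Lift $\gamma=(\gamma_1,\gamma_2)$ to $\R^2$ and regard eigenfunctions as entire functions on $\C^2$. Fix $0<\rho<1$ and $L\ge1$ such that $\gamma$ is holomorphic, with $|\gamma_1'|+|\gamma_2'|\le L$, on a neighborhood of the convex set $\{z\in\C:\dist(z,[0,1])\le\rho\}$. Put $n=\lceil\la\rceil$. For $F\in V_\la$ and integers $0\le j<n$ define
$$f(z)=F(\gamma(z/n)),\qquad I_j=[j,j+1],\qquad M_j(F)=\max_{z\in\C,\ |z|\le\rho n}e^{-2L|z|}\,|f(j+z)| .$$
Cauchy's estimate on circles of radius one shows that, with $B=4e^{4L}$,
\begin{equation}\label{eqn:Cauchy}
|f|+|f'|+|f''|\le BM_j(F)\qquad\text{on }I_j .
\end{equation}
Thus $M_j(F)$ controls both the derivatives of $f$ on $I_j$ and the growth of $f$ away from $I_j$. On average it is no larger than a constant multiple of $\|F\|_2$.

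\begin{lemma}[Maximal inequality]\label{lemma:max}
Every $F\in V_\la$ satisfies $\displaystyle\sum_{j=0}^{n-1}M_j(F)^2\ll n\|F\|_2^2$.
\end{lemma}

\begin{proof}
With $k=(k_1,k_2)$ running over all multi-indices, let
$$Q(x)=\sup_k\,(2n)^{-|k|}|\partial^kF(x)|,\qquad x\in\R^2 .$$
Each $\partial^kF$ lies in $V_\la$ and has norm at most $\la^{|k|}\|F\|_2$. Bounding the supremum by a sum and applying \eqref{eqn:restriction} to each term gives
\begin{equation}\label{eqn:Q}
\int_0^1Q(\gamma(t))^2\,dt\ll\sum_k4^{-|k|}\|F\|_2^2\ll\|F\|_2^2 .
\end{equation}
By Taylor expansion at $x$,
$$|F(x+w)|\le Q(x)\,e^{2n(|w_1|+|w_2|)},\qquad w\in\C^2 .$$
For $s\in I_j$ and $|z|\le\rho n$, take $x=\gamma(s/n)$ and $x+w=\gamma((j+z)/n)$. Then $|w_1|+|w_2|\le L(|z|+1)/n$, whence
$$M_j(F)\le e^{2L}Q(\gamma(s/n)).$$
Square, integrate over $s\in I_j$, sum over $j$, and use \eqref{eqn:Q}.
\end{proof}

\begin{lemma}[Small ball estimate]\label{lemma:smallball}
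For the random function \eqref{eqn:F}, every $t\in[0,n]$ and every $r>0$,
$$\P\big(|f(t)|\le r\big)\ll r+N^{-1/2},\qquad \P\big(|f(t)|+|f'(t)|\le r\big)\ll r^2+N^{-1/2}.$$
\end{lemma}

\begin{proof}
Put $\theta_\mu=2\pi\langle\mu,\gamma(t/n)\rangle$ and $\omega_\mu=2\pi\langle\mu,\gamma'(t/n)\rangle/n$, so that $|\omega_\mu|\le1$. Then
$$\big(f(t),f'(t)\big)=\frac2{\sqrt N}\sum_{\mu\in\CE_\la^+}\Big[\eps_{1,\mu}(\cos\theta_\mu,-\omega_\mu\sin\theta_\mu)-\eps_{2,\mu}(\sin\theta_\mu,\omega_\mu\cos\theta_\mu)\Big].$$
Each bracket has covariance $\diag(1,\omega_\mu^2)$ and bounded third moment. As $\CE_\la$ is invariant under rotation by $\pi/2$, we have $\sum_{\mu\in\CE_\la}\langle\mu,u\rangle^2=Nm/2$ for every unit vector $u$. Hence $(f(t),f'(t))$ has covariance $\diag(2,\la^2/n^2)$, where $1/2\le\la/n\le1$. Both events are convex, and their probabilities under the gaussian law with this covariance are $O(r)$ and $O(r^2)$. After rescaling the two coordinates, Theorem \ref{thm:BE} gives an error $O(N^{-1/2})$.
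\end{proof}

\section{Exceptional eigenfunctions}\label{section:exceptional}

Let $N^{-1/6}\le\delta\le1/2$ and $\al=\delta^{3/2}$. Call $I_j$ \emph{stable} for $F$ if
\begin{enumerate}[(S1)]
\item $M_j(F)\le\delta^{-1/2}$;
\item $|f|>\al$ at both endpoints of $I_j$;
\item $|f|+|f'|>\al$ throughout $I_j$.
\end{enumerate}

\begin{proposition}\label{prop:unstable}
The expected number of unstable intervals is $O(\delta n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:max}, (S1) fails for $O(\delta n\|F\|_2^2)$ indices $j$, and $\E\|F\|_2^2=2$. By Lemma \ref{lemma:smallball}, (S2) fails for a given $j$ with probability $O(\al+N^{-1/2})=O(\delta)$.

Suppose that (S1) holds and (S3) fails. By \eqref{eqn:Cauchy}, the function $|f|+|f'|$ is $B\delta^{-1/2}$-Lipschitz on $I_j$. It is therefore at most $(B+1)\al$ at one of the points $j+i\delta^2$, with $i$ an integer and $0\le i\le\delta^{-2}$. By Lemma \ref{lemma:smallball} and a union bound, this has probability
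$$O\big(\delta^{-2}(\al^2+N^{-1/2})\big)=O(\delta).\qedhere$$
\end{proof}

Call $F$ \emph{exceptional} if it has more than $D\delta n$ unstable intervals. By Markov's inequality we can fix the constant $D$ so that
\begin{equation}\label{eqn:exceptional}
\P(F\text{ is exceptional})\le1/4 .
\end{equation}

\section{Roots under perturbation}\label{section:roots}

The next statement is deterministic. It allows $F+G$ to be exceptional.

\begin{proposition}\label{prop:perturb}
There is a constant $0<\delta_0\le1/2$ with the following property. If $N^{-1/6}\le\delta\le\delta_0$, if $F\in V_\la$ is not exceptional, and if $G\in V_\la$ has $\|G\|_2\le\delta^2$, then
$$|\CZ(F+G)-\CZ(F)|\ll\la\,\delta\log(1/\delta).$$
\end{proposition}

\begin{proof}
Let $g(z)=G(\gamma(z/n))$. Call $I_j$ \emph{good} if it is stable for $F$ and $BM_j(G)\le\al/2$, and \emph{bad} otherwise. By Lemma \ref{lemma:max}, the last inequality fails for $O(n\delta^4/\al^2)=O(\delta n)$ indices. So the number $b$ of bad intervals is $O(\delta n)$. Choose $\delta_0$ so small that $4b\le\rho n$; in particular there is a good interval.

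On a good interval, $|g|+|g'|\le\al/2$ by \eqref{eqn:Cauchy}. By (S2) and (S3), none of the functions $f+sg$, $0\le s\le1$, has a zero at an endpoint or a multiple zero in the interval. By the implicit function theorem and compactness, their number of zeros in the interval is locally constant in $s$. It is therefore the same for $f$ and $f+g$.

Group the bad intervals into maximal runs of consecutive intervals. A run of length $\ell\ge1$ is adjacent to some good $I_j$, so it lies in $[j-2\ell,j+2\ell]$. Let $h$ be either $f$ or $f+g$. Since $I_j$ is good and $4\ell\le\rho n$, we have $|h(j)|\ge\al/2$ and
$$\max_{|z|=4\ell}|h(j+z)|\le\big(M_j(F)+M_j(G)\big)e^{8L\ell}\le2\delta^{-1/2}e^{8L\ell}.$$
By \eqref{eqn:Jensen}, the number of zeros of $h$ in the run is at most
$$\log_2\big(4\delta^{-2}e^{8L\ell}\big)\ll\ell\log(1/\delta).$$
The lengths of the runs add up to $b$, so each of $f$ and $f+g$ has $O(\delta n\log(1/\delta))$ zeros in the bad intervals.

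Hence the numbers of zeros of $f$ and $f+g$ in $[0,n]$ differ by $O(\la\delta\log(1/\delta))$. Passing to $\CZ$ costs $O(1)$, which is absorbed because $\delta\la\ge N^{5/6}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: completion}\label{section:completion}

Given $N^{-1/10}\le\eps\le1$, put $\delta=c_1\eps^{9/8}$. Since $\delta\log(1/\delta)\ll\delta^{8/9}=c_1^{8/9}\eps$, we can fix the constant $c_1\le\delta_0$ so that the bound in Proposition \ref{prop:perturb} is less than $\eps\la/3$. For large $N$ we have $\delta\ge c_1N^{-9/80}\ge N^{-1/6}$, as required.

\subsection{The two tails}
Let $\Med$ be a median of $\CZ(F)$, and set
$$\CA=\{H\in V_\la:H\text{ is not exceptional},\ \CZ(H)\le\Med\},\qquad
\CB=\{H\in V_\la:\CZ(H)\ge\Med+\eps\la/3\}.$$
By \eqref{eqn:exceptional}, $\P(F\in\CA)\ge1/4$. By Proposition \ref{prop:perturb}, the distance between $\CA$ and $\CB$ is at least $\delta^2$. Lemma \ref{lemma:conc} then gives $\P(F\in\CB)\le4e^{-c\delta^8N}$. The same argument applies with the conditions $\CZ(H)\ge\Med$ in $\CA$ and $\CZ(H)\le\Med-\eps\la/3$ in $\CB$. Thus, for a constant $c_2>0$,
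\begin{equation}\label{eqn:median}
\P\big(|\CZ(F)-\Med|\ge\eps\la/3\big)\le8e^{-c_2\eps^9N}.
\end{equation}

\subsection{From the median to the mean}
By \eqref{eqn:zeros} we always have $|\CZ(F)-\Med|\ll\la$. Since $\eps^9N\ge N^{1/10}$ and $\eps\ge N^{-1/10}$, it follows from \eqref{eqn:median} that for large $N$
$$|\E\CZ(F)-\Med|\le\eps\la/3+O\big(\la e^{-c_2N^{1/10}}\big)\le2\eps\la/3 .$$
Using \eqref{eqn:median} once more, we obtain for large $N$
$$\P\big(|\CZ(F)-\E\CZ(F)|\ge\eps\la\big)\le8e^{-c_2\eps^9N}\le e^{-c_2\eps^9N/2}.$$
This proves Theorem \ref{thm:main}. \qed

\end{document}
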